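\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lm}{Lemma}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{A Short Count Of Elliptic Plane Curves With Fixed $j$-Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\section{Summary}
Let $d\geq 3$, and consider the reduced, irreducible curves of degree $d$
in the complex plane $\proj^2$ which have at worst nodes and contain $3d-1$
general points. Write $N_d$ for the number of such curves with rational
normalization. For $j\in\com$, write $E_{d,j}$ for the number whose
normalization is elliptic with invariant $j$. This note gives a short proof
of Pandharipande's formulas [P]:
\begin{eqnarray*}
j\neq 0,1728, && E_{d,j}=\binom{d-1}{2}N_d,\\
j=0, && E_{d,0}=\frac13\binom{d-1}{2}N_d,\\
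j=1728, && E_{d,1728}=\frac12\binom{d-1}{2}N_d.
\end{eqnarray*}
All three follow from one statement: the number of pointed maps from a
Weierstrass cubic through $3d-1$ general points is the same for every
nonsingular or nodal cubic. The maps are the sheets of a covering space.
The main step is to show that no sheet escapes to infinity. For this, the
limit of the image curves is taken, the surface they sweep out is
normalized, and two Weierstrass equations are compared.

The plan of specializing to the nodal cubic is due to Pandharipande, as are
the parametrization of maps by line bundles and the final count of nodes.
His proof stratifies the space of stable maps by dual graphs, treats
contracted elliptic components by three deformation lemmas, and computes an
intersection number, with multiplicities at $j=0,1728$. None of these steps
is needed here. The case $d=3$ is due to Aluffi [A]. A symplectic proof of
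the formulas is in [I]. For general $j$, a tropical proof resting on a
genus $1$ correspondence theorem is in [C-K], which amends the earlier
treatments [Ke-M] and [L-R].

The normalization of a family of plane curves is a standard tool for Severi
varieties [D-H]. The closest use of it is by Ran [R, \S1], who finds
$\binom{d-1}{2}N_d$ fibers over $j=\infty$ in the family of elliptic curves
through the points. Ran quotes the Diaz--Harris description of the Severi
variety in codimension $1$. Neither that description nor the ramification
of the $j$-function is required below. The use of arithmetic genus to
restrict limits of genus $1$ maps appears in [V, Lemma 5.9]; see also
[B-C-M]. No result of these papers is assumed. Only textbook facts about
curves and surfaces are used.

\section{Maps From Weierstrass Cubics}
\subsection{The Variety $M$}\label{M}
Set $n=3d-1$, $Q=(\proj^2)^n$, and $S=\com^2\setminus\{(0,0)\}$. For
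$s=(a,b)\in S$, let $C_s$ be the projective cubic
$$y^2=x^3+ax+b,$$
and let $o$ be its point at infinity. These cubics are the elliptic curves
of all $j$-invariants and the irreducible nodal cubic. The deleted origin
corresponds to the cuspidal cubic.

Let $M$ be the set of tuples $(s,\mu,p_1,\ldots,p_n)$, where
$\mu:C_s\to\proj^2$ is a morphism with $\deg\mu^*\oh(1)=d$, the $p_i$ are
nonsingular points of $C_s$ (not necessarily distinct), and $p_1=o$.

A line bundle of degree $e>0$ on $C_s$ has $h^0=e$ and $h^1=0$. In
particular, a line bundle of degree $1$ is $\oh(r)$ for a unique
nonsingular point $r$. A map $\mu$ therefore amounts to a nonsingular point
$r$ and a base point free triple of sections of $\oh((d-1)o+r)$, taken up
to scalar. Hence $M$ is an open set of a $\proj^{3d-1}$-bundle over the
variety of tuples $(s,r,p_2,\ldots,p_n)$. By cohomology and base change,
the description is also valid in families, so $M$ is a fine moduli space.

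It follows that $M$ is nonsingular, irreducible, and quasi-projective, and
that $M\to S$ is smooth with fibers $M_s$ of dimension $2n=\dim Q$. The
curves will be counted by the morphism
$$\ev:M\to S\times Q,\qquad
(s,\mu,p_1,\ldots,p_n)\mapsto(s,\mu(p_1),\ldots,\mu(p_n)).$$

\subsection{The Open Sets $Q_s$}
\begin{lm}\label{gen}
For each $s\in S$, there is a dense Zariski open set $Q_s\subset Q$ with
the following property. Let $g_l:Y_l\to\proj^2$, $1\leq l\leq k$, be maps
of degrees $e_l>0$ with $\sum e_l\leq d$, where each $Y_l$ is $\proj^1$ or
the normalization of $C_s$. Suppose the union $D$ of the images contains
$q_1,\ldots,q_n$ for some $q\in Q_s$. Then $k=1$, $e_1=d$, the map $g_1$ is
birational onto $D$, and $D$ has at worst nodes, none of which is a $q_i$.
\end{lm}
\begin{proof}
The maps $\proj^1\to\proj^2$ of degree $e$ form an open set of
$\proj^{3e+2}$, on which $PGL_2$ acts with finite stabilizers and without
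changing images. A map of degree $e$ from an elliptic curve $C_s$ is given,
after a translation, by three sections of $\oh(e\cdot o)$, hence by a point
of $\proj^{3e-1}$. In both cases the images depend on at most $3e-1$
parameters. So $D$ depends on at most $3\sum e_l-k$ parameters.

The $n$-tuples lying on the curves of an $m$-parameter family form a locus
of dimension at most $m+n$ in $Q$. A general $q$ avoids this locus if
$m<n$. Of the finitely many choices of $k$, $e_l$, and $Y_l$, only those
with $k=1$ and $e_1=d$ remain.

Since $d\geq3$, a line bundle of degree $d$ on $Y_1$ is very ample. A
general projection of a nonsingular projective curve to $\proj^2$ is
birational onto a curve with at worst nodes [H, IV.3.5, IV.3.10, and their
proofs]. The images of the maps $g_1$ which lack this property thus depend
on at most $n-1$ parameters, and are avoided as well. Finally, the tuples
with some $q_i$ at a node of $D$ form a locus of dimension at most
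$n+(n-1)<2n$.
\end{proof}

\section{An Extension Result}
Two standard facts about Weierstrass equations will be used.
\begin{enumerate}
\item[(i.)] Over a complex variety, a flat, proper family of reduced,
irreducible curves of arithmetic genus $1$, with a section through
nonsingular points of the fibers, has the form $y^2=x^3+ax+b$ locally on
the base. Here $a,b$ are regular functions and the section is $o$
[De, \S\S1--2].
\item[(ii.)] Over a field $K$ of characteristic $0$, an isomorphism
preserving $o$ between nonsingular Weierstrass cubics with coefficients
$(a,b)$ and $(a',b')$ has the form $(x,y)\mapsto(u^2x,u^3y)$ with
$u\in K^*$. Moreover, $a'=u^4a$ and $b'=u^6b$ [Si, III.1 and III.3.1].
\end{enumerate}

\begin{lm}\label{ext}
Let $T$ be a nonsingular, irreducible curve, let $0\in T$, and let
$T^*=T\setminus\{0\}$. Let $\gamma:T^*\to M$ be a family of maps with
nonsingular domains. Suppose $\ev\circ\gamma$ extends to $T$, with value
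$(s,q)$ at $0$, and $q\in Q_s$. Then $\gamma$ extends to a morphism
$T\to M$.
\end{lm}
\begin{proof}
The morphism $T\to S$ defines a family of cubics $X\to T$,
$$y^2=x^3+a(t)x+b(t),$$
with special fiber $X_0=C_s$. Over $T^*$, the family carries a map $\mu$ to
$\proj^2$ and sections $p_i$. By Section \ref{M}, it suffices to prove that
$\mu$ extends over $X_0$ and that the $p_i$ tend to nonsingular points of
$X_0$.

\medskip
{\em The limit of the images.}
The surface $X$ is nonsingular, except possibly at a node of $X_0$. There
it has an analytic equation $vw=t^m$, and is resolved by a chain of
rational curves. After further blow-ups of points over $0$, a nonsingular
surface $\hat X$ is obtained on which $\mu$ is a morphism. The fiber
$\hat X_0$ is connected and consists of the proper transform of $C_s$ and
of rational curves. The degrees of $\mu$ on the components, weighted by
their multiplicities, sum to $d$. The sections $p_i$ extend to $\hat X$, so
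$D=\mu(\hat X_0)$ contains every $q_i$. Apply Lemma \ref{gen} to the
normalizations of the components not contracted by $\mu$. It shows that $D$
is irreducible of degree $d$, has at worst nodes, and is nonsingular at the
$q_i$.

Let $Z\subset T\times\proj^2$ be the reduced image of $\hat X$. The divisor
$Z$ is a flat family of plane curves of degree $d/\deg(\hat X\to Z)$. The
fiber $Z_0$ is supported on $D$, which already has degree $d$. Therefore
$Z_0=D$ as a scheme, and $\hat X\to Z$ is birational.

\medskip
{\em The normalization.}
Let $X'$ be the normalization of $Z$. Over $T^*$, the map $X\to Z$ is
finite and birational with nonsingular source, so $X'$ and $X$ are
identified there.

The surface $Z$ is nonsingular at the nonsingular points of its fiber $D$.
The finite map $X'_0\to D$ is thus an isomorphism away from the nodes of
$D$. As a Cartier divisor on a normal surface, $X'_0$ has no embedded or
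isolated points. Hence $X'_0$ is reduced and irreducible, and lies between
$D$ and the normalization of $D$. The local ring of a node has codimension
$1$ in its normalization, so each node of $D$ is either retained or
resolved in $X'_0$. In particular, {\em $X'_0$ has no cusp}. By flatness,
$X'_0$ has arithmetic genus $1$. The sections $p_i$ extend to $X'$ by
properness. They meet $X'_0$ over the $q_i$, hence at nonsingular points.

\medskip
{\em The comparison.}
By (i.), after shrinking $T$, the family $(X',p_1)$ has an equation
$y^2=x^3+a'(t)x+b'(t)$. By (ii.), the identification of $X$ with $X'$ over
$T^*$ is $(x,y)\mapsto(u^2x,u^3y)$ for a rational function $u$ on $T$ with
$$a'=u^4a,\qquad b'=u^6b.$$
A zero of $u$ at $0$ would force $a'(0)=b'(0)=0$, and $X'_0$ would be
cuspidal. A pole would force $a(0)=b(0)=0$, and $X_0$ would be cuspidal. So
$u$ is a unit at $0$, and the identification extends to an isomorphism
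$X\cong X'$. The composition $X'\to Z\to\proj^2$ and the sections $p_i$ of
$X'$ are the required extensions.
\end{proof}

\section{The Numbers $E_{d,j}$ and $N_d$}
\begin{lm}\label{cover}
There is an integer $F$ such that, for every $s\in S$, the fiber
$\ev^{-1}(s,q)$ has exactly $F$ points for general $q\in Q$.
\end{lm}
\begin{proof}
Since $M$ is quasi-projective, it is a dense open set of a variety
$\overline M$ to which $\ev$ extends as a projective morphism
$\overline{\ev}$. Any choice of $\overline M$ will do. Let
$B\subset\overline M$ be the closed set formed by $\overline M\setminus M$
and the critical points of $\ev$. Let
$$U=(S\times Q)\setminus\overline{\ev}(B).$$
Over $U$, the map $\ev$ is a proper local biholomorphism, hence a finite
covering. The set $U$ is Zariski open in an irreducible variety, hence
connected. Let $F$ be the number of sheets. It must be shown that $U$ meets
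every slice $\{s\}\times Q$.

Fix $s$. By generic smoothness, there is a regular value $q\in Q_s$ of
$M_s\to Q$. At a point of $M$ over $(s,q)$, the differential of $\ev$ maps
the tangent space of $M_s$ isomorphically to that of $Q$. Since $M\to S$ is
smooth, the point is not critical for $\ev$.

Suppose a point $z\in\overline M\setminus M$ lies over $(s,q)$. Choose an
irreducible curve through $z$ meeting the dense open set of $M$ where the
domain is nonsingular. Normalizing the curve and deleting finitely many
points yields a family $\gamma:T^*\to M$ as in Lemma \ref{ext} with limit
$z$. By that lemma, the limit lies in $M$, a contradiction. Therefore
$(s,q)\in U$.
\end{proof}

\begin{lm}\label{count}
If $C_s$ is nonsingular with invariant $j$, then
$$|\Aut(C_s,o)|\cdot E_{d,j}\ =\ F\ =\ 2\binom{d-1}{2}N_d.$$
\end{lm}
\begin{proof}
Let $q$ be general. By Lemma \ref{gen}, every map in $\ev^{-1}(s,q)$ is the
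normalization of one of the curves counted by $E_{d,j}$, and all these
curves are nonsingular at the $q_i$. Each curve has exactly
$|\Aut(C_s,o)|$ normalization maps from $C_s$ sending $o$ to $q_1$. The
markings $p_i=\mu^{-1}(q_i)$ are determined by the map. The first equality
follows.

Now compute $F$ from a nodal cubic, viewed as $\proj^1$ with $0$ and
$\infty$ glued and $o=1$. A map from this cubic is a map
$g:\proj^1\to\proj^2$ with $g(0)=g(\infty)$. By Lemma \ref{gen}, the maps
over a general $q$ identify $\proj^1$ with the normalization $\tilde D$ of
one of the $N_d$ rational curves $D$, and all these curves are nonsingular
at the $q_i$. An identification is a choice of three distinct points of
$\tilde D$ as the images of $1,0,\infty$. The first must be the point over
$q_1$. The other two must be the branches, in either order, at one of the
$\binom{d-1}{2}$ nodes of $D$. The markings are again determined, and they
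differ from $0$ and $\infty$ since no $q_i$ is a node. The second equality
follows.
\end{proof}

The group $\Aut(C_s,o)$ has order $6$ if $j=0$, order $4$ if $j=1728$, and
order $2$ otherwise. Division in Lemma \ref{count} gives the three formulas
of Section 1.

\end{document}
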